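\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tail}{\mathcal{T}}
\newcommand{\bool}{\{0,1\}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Polynomial Relation Between Fourier Tails and Influences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dinur, Friedgut, Kindler and O'Donnell showed that a bounded function on the
uniform discrete cube whose Fourier weight above level $d$ is very small has a
coordinate of influence $2^{-O(d)}$. We prove a version of their theorem in
which the influence is inverse polynomial, and which holds on every product
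space with constants that do not depend on the space: if $|f|\le1$, $\Var(f)=v$,
and the weight above level $d$ is at most $\exp(-\mathrm{poly}(d/v))$, then some
coordinate has influence $\mathrm{poly}(v/d)$. Such a function is therefore close
to a decision tree of polynomial depth. The case of zero weight on the uniform
cube is the Aaronson--Ambainis conjecture, which was recently proved by
Turturean, and our proof is a reduction to that case.

In two settings we find the right threshold for the weight, without using
Turturean's theorem. For Boolean functions on arbitrary product spaces it is
$(v/d)^{\Theta(d)}$. For bounded functions of constant variance under $\mu_p$,
with $p$ slightly below $d^{-2}$ or smaller, it is $\exp(-d^2\log^{\Theta(1)}d)$.
These bounds cover the sparse measures for which the theorem of Benjamini, Kalai
and Schramm fails.
\end{abstract}

\section{Introduction}\label{sec:intro}

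A function of many independent variables is stable under noise when most of its
spectrum lies on low levels. A fine measure of stability is the weight that is
left on the high levels. Throughout, $(\Omega,\mu)$ is a product of $n$ finite
probability spaces, and $f=\sum_{S\subseteq[n]}f_S$ is the Efron--Stein
decomposition of $f:\Omega\to\R$. On the cube $\bool^n$ with the biased measure
$\mu_p$, this is the usual Fourier--Walsh expansion.

\begin{definition}
The tail of $f$ above level $d$ is
\[
\tail_d(f)=\sum_{|S|>d}\|f_S\|_2^2 .
\]
We say that $f$ has degree at most $d$ if $\tail_d(f)=0$.
\end{definition}

We compare the tail with the effect that single coordinates have on $f$.

\begin{definition}
The influence of the $i$'th coordinate on $f$ is
\[
I_i(f)=\sum_{S\ni i}\|f_S\|_2^2 .
\]
\end{definition}

For $f:\bool^n\to\bool$ and the measure $\mu_p$, this is $p(1-p)$ times the
probability that $i$ is pivotal.

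\paragraph{Relations between influences and tails.}
Benjamini, Kalai and Schramm~\cite{BKS} proved that if the sum $W$ of the squared
influences of a Boolean function on the uniform cube is small, then almost all of
its variance lies on high levels. Keller and Kindler~\cite{KK} made this
quantitative and extended it to biased measures. Their estimate has two limits.
It concerns only the levels up to about $\log(1/W)$. It also deteriorates with
$p$, and they point out that when $p$ is polynomially small even the qualitative
statement is false, as containing a triangle is a stable property of sparse
random graphs.

It is natural to ask what small influences still imply beyond these limits.
Bourgain~\cite{Bou} gave a lower bound on $\tail_d$ for Boolean functions, and
Dinur, Friedgut, Kindler and O'Donnell gave one for bounded functions. We state
the latter with an improvement of O'Donnell and Zhao.

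\begin{theorem}[\cite{DFKO,OZ}]\label{thm:DFKO}
For every $v>0$ there is $C_v$ such that, under the uniform measure, every
$f:\bool^n\to[-1,1]$ with $\Var(f)\ge v$ and $\tail_d(f)\le\exp(-C_vd^2)$
satisfies $\max_iI_i(f)\ge\exp(-C_vd)$.
\end{theorem}

Here too the level is logarithmic in the reciprocal of the influences. Aaronson
and Ambainis~\cite{AA} conjectured that when the tail is exactly zero, the
exponential bound can be replaced by a polynomial one. This was proved in
November 2026 by Turturean~\cite{Tur}; see~\cite{BDST} for an exposition
and~\cite{HMP} for another proof. Girish, Mittal, Nehoran and Raz~\cite{GMNR}
showed that the conjecture is equivalent to its analogues for several other
natural distributions.

These statements concern polynomials that are bounded at every point. They do not
apply to the low-degree part of a function with a small nonzero tail, since that
part may be very large on a small set. We know of no polynomial analogue of
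Theorem~\ref{thm:DFKO}.

\subsection{Our results}

We prove such an analogue for all product spaces at once. In all statements,
$d\ge1$ is an integer, $C$ is an absolute constant, and logarithms are natural.

\begin{theorem}\label{thm:main}
Let $f:\Omega\to[-1,1]$ have variance $v>0$, and let $L=\log(4d/v)$. If
\[
\tail_d(f)\le\exp\bigl(-C\,d^7v^{-3/2}L^7\bigr),
\qquad\text{then}\qquad
\max_i I_i(f)\ge\frac{v^{5/2}}{C\,d^6L^6}.
\]
\end{theorem}

For Boolean functions a much larger tail may be allowed.

\begin{theorem}\label{thm:boolean}
Let $f:\Omega\to\bool$ have variance $v>0$, and let $L=\log(4d/v)$. If
\[
\tail_d(f)\le\Bigl(\frac{v}{4d}\Bigr)^{Cd},
\qquad\text{then}\qquad
\max_i I_i(f)\ge\frac{v}{C\,d^3L^3}.
\]
\end{theorem}

On the uniform cube, Theorem~\ref{thm:boolean} follows from the Kindler--Safra
theorem~\cite{KS,KKl} and from~\cite{OSSS}. What is new is that it does not depend
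on the measure. Dinur, Filmus and Harsha~\cite{DFH} describe the almost low-degree
Boolean functions under $\mu_p$ for all $p$, with $d$ treated as a constant.

Both theorems are deduced from the following lemma. It moves the problem to a
uniform cube whose dimension is so small that an $L^2$ approximation there is also
a pointwise one.

\begin{lemma}\label{lem:main}
Let $f:\Omega\to[-1,1]$ have variance $v$, and let $0<\theta\le v/8$. Suppose that
$\tail_d(f)\le\theta$ and that $I_i(f)\le\theta$ for all $i$. Then there are
positive integers $m\le 2dv/\theta$ and $r\le 11\log(d/\theta)$, and functions
$F,P:\bool^{rm}\to\R$, such that every value of $F$ is a value of $f$, the degree
of $P$ is at most $rd$, and under the uniform measure
\[
\Var(F)\ge v/2,\qquad \max_jI_j(F)\le4\theta,\qquad \|F-P\|_2^2\le2\,\tail_d(f).
\]
\end{lemma}

The lemma combines two familiar devices. One is merging coordinates into blocks,
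as in junta testing~\cite{FKRSS}. The other is restricting a product space to a
few sampled points in each coordinate, as in~\cite{DFH}. We stress that the deep
ingredient of Theorem~\ref{thm:main} is Turturean's theorem, and that our
contribution to it is this reduction.

\paragraph{Consequences.}
The first consequence is a structure theorem. A decision tree on $\Omega$ reads a
whole coordinate at each node and has a real number at each leaf.

\begin{corollary}\label{cor:trees}
Let $f:\Omega\to[-1,1]$, $0<\epsilon\le1$ and $L=\log(4d/\epsilon)$.
\begin{enumerate}
\item[(a)] If $\tail_d(f)\le\exp(-Cd^7\epsilon^{-3/2}L^7)$, then
$\|f-h\|_2^2\le\epsilon$ for some decision tree $h$ of depth at most
$Cd^7\epsilon^{-7/2}L^6$.
\item[(b)] If $f$ takes values in $\bool$ and $\tail_d(f)\le(\epsilon/4d)^{Cd}$,
then the same holds with depth at most $Cd^4\epsilon^{-2}L^3$.
\end{enumerate}
\end{corollary}

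The acceptance probability of a quantum algorithm with $T$ queries has degree at
most $2T$~\cite{BBCMW}. So by part (a) it can be estimated on most inputs with
polynomially many classical queries, under any product distribution on any
alphabet, with a bound that does not depend on the distribution.

The second consequence is a converse to the large deviation bounds for low-degree
polynomials on which~\cite{BKS,KK} rely. No boundedness is assumed.

\begin{corollary}\label{cor:deviation}
Let $P:\Omega\to\R$ have degree at most $d$, mean $0$ and variance $1$. Let
$t\ge1$ and $L=\log(4dt)$. If $I_i(P)\le 1/(Cd^6t^3L^6)$ for all $i$, then
\[
\E\bigl[(|P|-t)_+^2\bigr]\ge\exp\bigl(-Cd^7t^3L^7\bigr).
\]
On the uniform cube, the same lower bound holds for $\Pr[\,|P|>t\,]$.
\end{corollary}

The corresponding inequality in~\cite{DFKO,OZ} has the better probability
$\exp(-Cd^2t^2)$, but it requires influences that are exponentially small in $d$.

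\paragraph{Biased measure.}
Under $\mu_p$, every $f:\bool^n\to[-1,1]$ has $I_i(f)\le4p$. So for small $p$,
Theorem~\ref{thm:main} bounds the tail of every bounded function from below. In
this range a direct argument gives a nearly optimal bound.

\begin{theorem}\label{thm:sparse}
Let $f:\bool^n\to[-1,1]$ have variance $v>0$ under $\mu_p$, and let
$L=\log(4d/v)$. If $p\le v^2/(Cd^2L^3)$, then
\[
\tail_d(f)\ge\exp\bigl(-Cd^2L^3/v\bigr).
\]
\end{theorem}

The passage to the first level in the proof follows~\cite{Bou,DFKO}. Splitting
that level into blocks and applying an inequality of Markov--Bernstein type is
close to an argument of Bhattacharya~\cite{Bh} for the uniform measure.

\paragraph{Tightness.}
The condition on the tail in Theorem~\ref{thm:boolean} is optimal up to the
constant in the exponent. For constant variance, both the range of $p$ and the
exponent in Theorem~\ref{thm:sparse} are optimal up to logarithmic factors. We do
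not obtain the optimal exponent in Theorem~\ref{thm:main}: our examples show only
that $d^7L^7$ cannot be replaced by $o(d^2\log d)$. In particular,
Theorem~\ref{thm:main} assumes more about the tail than Theorem~\ref{thm:DFKO}
does, and it does not contain that theorem.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects standard facts and the results that we quote.
Lemma~\ref{lem:main} is proved in Section~\ref{sec:lemma}. In
Section~\ref{sec:theorems} we deduce Theorems~\ref{thm:main}
and~\ref{thm:boolean} and their corollaries. Theorem~\ref{thm:sparse} is proved in
Section~\ref{sec:sparse}, and the examples are in Section~\ref{sec:tight}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Efron--Stein Decomposition}

We refer to~\cite[Chapter~8]{OD}. The function $f_S$ depends only on the
coordinates in $S$, and the functions $f_S$ are pairwise orthogonal. A function
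has degree at most $d$ if and only if it is a sum of functions of at most $d$
coordinates each. We write $f^{\le d}=\sum_{|S|\le d}f_S$. Then
\begin{equation}\label{eq:tail}
\tail_d(f)=\|f-f^{\le d}\|_2^2=\min\bigl\{\|f-P\|_2^2:\ \deg P\le d\bigr\}.
\end{equation}

\paragraph{Influences of sets.}
For $B\subseteq[n]$, let $x\sim\mu$, and let $x'$ be obtained from $x$ by
resampling the coordinates in $B$. Then
\begin{equation}\label{eq:inf}
I_B(f):=\sum_{S\cap B\ne\emptyset}\|f_S\|_2^2
=\tfrac12\,\E\bigl[(f(x)-f(x'))^2\bigr].
\end{equation}
Thus $I_{[n]}(f)=\Var(f)$, and $I_i(f)\le I_B(f)$ for $i\in B$. Composing $f$ with
a $1$-Lipschitz function does not increase $I_B$. Since $\sqrt{I_B(f)}$ is the
norm of an orthogonal projection of $f$, we also have
\begin{equation}\label{eq:perturb}
\bigl|\sqrt{I_B(f)}-\sqrt{I_B(g)}\bigr|\le\|f-g\|_2 .
\end{equation}

\paragraph{Restrictions.}
Let $J\subseteq[n]$, and let $g$ be obtained from $f$ by fixing the coordinates
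outside $J$ at random. Then for every $T\subseteq J$,
\begin{equation}\label{eq:restrict}
\E\,\|g_T\|_2^2=\sum_{S:\ S\cap J=T}\|f_S\|_2^2 .
\end{equation}
In particular $\E\,\tail_d(g)\le\tail_d(f)$.

\subsection{Low-Degree Functions on the Uniform Cube}

In this subsection the measure on $\bool^N$ is uniform, and $D\ge1$ is an integer.

\begin{theorem}[Turturean~\cite{Tur}]\label{thm:AA}
There is an absolute constant $c_0>0$ such that every $P:\bool^N\to[-1,1]$ of
degree at most $D$ satisfies $\max_jI_j(P)\ge c_0\Var(P)^{5/2}/D^6$.
\end{theorem}

A Boolean function of degree $D$ has a decision tree of depth at most
$2D^3$~\cite{Mid}. Together with the inequality of O'Donnell, Saks, Schramm and
Servedio, this gives the following.

\begin{theorem}[\cite{Mid,OSSS}]\label{thm:OSSS}
Every $G:\bool^N\to\bool$ of degree at most $D$ satisfies
$\max_jI_j(G)\ge\Var(G)/(2D^3)$.
\end{theorem}

We use the Kindler--Safra theorem in the form proved by Keller and Klein.

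\begin{theorem}[\cite{KS,KKl}]\label{thm:KS}
There is an absolute constant $C_0$ such that if $F:\bool^N\to\bool$ has
$\tail_D(F)\le2^{-C_0D}$, then some $G:\bool^N\to\bool$ of degree at most $D$
satisfies $\|F-G\|_2^2\le C_0\,\tail_D(F)$.
\end{theorem}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

\subsection{The construction}

\paragraph{Merging coordinates.}
Give the $i$'th coordinate the weight $w_i=I_i(f^{\le d})$. Then $w_i\le\theta$
and $\sum_iw_i\le dv$. Go over the coordinates in order, and close a block as soon
as its weight reaches $\theta$. This partitions $[n]$ into blocks $B_1,\dots,B_m$,
each of weight less than $2\theta$. All blocks but the last have weight at least
$\theta$, so $m\le dv/\theta+1\le2dv/\theta$. By the definition of $I_B$,
\begin{equation}\label{eq:block}
I_{B_a}(f)\le\sum_{i\in B_a}w_i+\tail_d(f)\le3\theta\qquad(1\le a\le m).
\end{equation}

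\paragraph{Sampling the blocks.}
Let $K=2^r$ be the least power of two with $K\ge32m^2/\theta^2$. Since $v\le1$, we
have $K\le256\,d^2/\theta^4$. Since $d/\theta\ge8$, it follows that
$r\le7\log_2(d/\theta)\le11\log(d/\theta)$.

Draw independent points $X^{(1)},\dots,X^{(K)}$ from $\mu$. For $y\in[K]^m$, let
$X^y\in\Omega$ be the point that agrees with $X^{(y_a)}$ on $B_a$ for every $a$.
Identify $[K]^m$ with $\bool^{rm}$ by writing each $y_a$ in binary, and put
\[
F(y)=f(X^y),\qquad P(y)=f^{\le d}(X^y).
\]
Every value of $F$ is a value of $f$. If $|S|\le d$, then $S$ meets at most $d$
blocks, so $f_S(X^y)$ depends on at most $rd$ bits of $y$. Hence $P$ has degree at
most $rd$. We show that the remaining three assertions hold together with positive
probability over $X=(X^{(1)},\dots,X^{(K)})$.

\subsection{Analysis of the construction}

\paragraph{The distance between $F$ and $P$.}
For each fixed $y$, the point $X^y$ has distribution $\mu$. So
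$\E_X\|F-P\|_2^2=\tail_d(f)$. By Markov's inequality,
\begin{equation}\label{eq:close}
\Pr_X\bigl[\|F-P\|_2^2\le2\,\tail_d(f)\bigr]\ge\tfrac12 .
\end{equation}

\paragraph{Expected variance and influences.}
We define distributions $\lambda_0,\dots,\lambda_m$ on pairs $(y,y')$. Under
$\lambda_0$, the two points are independent and uniform. Under $\lambda_a$, for
$a\ge1$, the point $y$ is uniform and $y'$ is obtained from it by resampling
$y_a$. Let
\[
Z(y,y')=\tfrac12\bigl(F(y)-F(y')\bigr)^2\in[0,2],\qquad
Q_a=\E_{(y,y')\sim\lambda_a}Z(y,y').
\]
By~\eqref{eq:inf}, $Q_0=\Var(F)$. For $a\ge1$, $Q_a$ is the influence on $F$ of
the set of $r$ bits that encode $y_a$, so it bounds the influence of each of these
bits.

If $y_b\ne y'_b$ for all $b$, then $X^y$ and $X^{y'}$ are independent, and
$\E_XZ(y,y')=v$. Under $\lambda_0$ this happens with probability at least
$1-m/K\ge3/4$. Under $\lambda_a$, either $y=y'$, or $X^{y'}$ is obtained from
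$X^y$ by resampling $B_a$. Using~\eqref{eq:block}, we get
\begin{equation}\label{eq:means}
\E_XQ_0\ge\tfrac34v,\qquad\E_XQ_a\le3\theta\quad(1\le a\le m).
\end{equation}

\paragraph{Concentration.}
Fix $0\le a\le m$, and draw two independent pairs $(y,y')$ and $(z,z')$ from
$\lambda_a$. Then
\[
\Var_X(Q_a)=\E_{(y,y'),(z,z')}\ \Cov_X\bigl(Z(y,y'),Z(z,z')\bigr).
\]
Suppose that $\{y_b,y_b'\}$ and $\{z_b,z_b'\}$ are disjoint for every $b$. Then
$Z(y,y')$ and $Z(z,z')$ depend on disjoint parts of $X$, and their covariance is
zero. Each of the four points is uniform, so this disjointness fails with
probability at most $4m/K$. When it fails, the covariance is at most $1$, because
$Z\in[0,2]$. Thus $\Var_X(Q_a)\le4m/K$. By Chebyshev's inequality and a union
bound,
\begin{equation}\label{eq:conc}
\Pr_X\bigl[\,|Q_a-\E_XQ_a|>\theta\text{ for some }0\le a\le m\bigr]
\le\frac{4m(m+1)}{K\theta^2}\le\frac14 .
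\end{equation}

\paragraph{Completing the proof of Lemma~\ref{lem:main}.}
By~\eqref{eq:close} and~\eqref{eq:conc}, there is a choice of $X$ for which
$\|F-P\|_2^2\le2\tail_d(f)$ and every $Q_a$ is within $\theta$ of its expectation.
For this choice, \eqref{eq:means} gives $\Var(F)\ge3v/4-\theta\ge v/2$, and
$I_j(F)\le4\theta$ for every bit $j$. \qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:boolean}}
\label{sec:theorems}

Let $0<\gamma\le1/8$ be a small absolute constant, to be chosen below. The
constant $C$ is chosen afterwards, large in terms of $\gamma$. Put
\[
\theta=\frac{\gamma\,v^{5/2}}{(dL)^6}\ \text{ for Theorem~\ref{thm:main}},\qquad
\theta=\frac{\gamma\,v}{(dL)^3}\ \text{ for Theorem~\ref{thm:boolean}}.
\]
Since $L\ge1$, in both cases $\theta\le v/8$ and
\[
\log(d/\theta)\le\Gamma L,\qquad\text{where }\Gamma=13+\log(1/\gamma).
\]
For large $C$, the assumption on the tail gives $\tail_d(f)\le\theta$. Suppose
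that $I_i(f)\le\theta$ for all $i$. It suffices to derive a contradiction. Take
$m,r,F,P$ from Lemma~\ref{lem:main}, and note that $r\le11\Gamma L$.

By~\eqref{eq:perturb} and $\theta\le v/8$, every function $G$ with
$\|F-G\|_2^2\le\theta$ satisfies
\begin{equation}\label{eq:transfer}
\Var(G)\ge\bigl(\sqrt{v/2}-\sqrt\theta\bigr)^2\ge v/8,\qquad
\max_jI_j(G)\le\bigl(2\sqrt\theta+\sqrt\theta\bigr)^2=9\theta .
\end{equation}

\paragraph{Bounded functions.}
In the setting of Theorem~\ref{thm:main},
\[
rm\le11\Gamma L\cdot\frac{2dv}{\theta}=\frac{22\,\Gamma}{\gamma}\,d^7v^{-3/2}L^7 .
\]
The domain of $F$ and $P$ has $2^{rm}$ points. Hence, for large $C$,
\[
\|F-P\|_\infty^2\le2^{rm}\|F-P\|_2^2\le2^{rm+1}\,\tail_d(f)\le\theta .
\]
So $|P|\le2$ at every point, and~\eqref{eq:transfer} holds with $G=P$.
Theorem~\ref{thm:AA}, applied to $P/2$, yields
\[
\frac{9\theta}{4}\ge c_0\,\frac{(v/32)^{5/2}}{(11\Gamma Ld)^6}.
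\]
This says that $\gamma\Gamma^6$ is at least a positive absolute constant, which is
false for small $\gamma$. Theorem~\ref{thm:main} follows. \qed

\paragraph{Boolean functions.}
In the setting of Theorem~\ref{thm:boolean}, the function $F$ is Boolean.
By~\eqref{eq:tail},
\[
\tail_{rd}(F)\le\|F-P\|_2^2\le2e^{-CdL}.
\]
Since $r\le11\Gamma L$ and $\theta\ge e^{-\Gamma L}$, for large $C$ this is at most
$\min\{2^{-C_0rd},\,\theta/C_0\}$. Theorem~\ref{thm:KS} then gives a Boolean
function $G$ of degree at most $rd$ with $\|F-G\|_2^2\le\theta$.
By~\eqref{eq:transfer} and Theorem~\ref{thm:OSSS},
\[
9\theta\ge\frac{v/8}{2(11\Gamma Ld)^3}.
\]
So $\gamma\Gamma^3$ is at least a positive absolute constant, which again is false
for small $\gamma$. Theorem~\ref{thm:boolean} follows. \qed

\subsection{Proof of Corollary~\ref{cor:trees}}

We adapt the greedy construction of~\cite{AA} to a nonzero tail. Let $C_1$ be a
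large constant for which Theorems~\ref{thm:main} and~\ref{thm:boolean} hold. In
cases (a) and (b) respectively, put
\[
(\eta,\theta)=\Bigl(e^{-C_1d^7\epsilon^{-3/2}L^7},\ \frac{\epsilon^{5/2}}{C_1d^6L^6}\Bigr)
\qquad\text{and}\qquad
(\eta,\theta)=\Bigl(e^{-C_1dL},\ \frac{\epsilon}{C_1d^3L^3}\Bigr).
\]
As $C_1$ is large, $\eta\le\theta/2$. The bounds in the two theorems are monotone
in $v$. So every restriction $g$ of $f$ with $\Var(g)\ge\epsilon$ and
$\tail_d(g)\le\eta$ has a coordinate of influence at least $\theta$. Assume that
$\tail_d(f)\le\epsilon\eta$, and let $D=\lceil2d/(\theta\epsilon)\rceil$.

At a node of the tree, let $g$ be the restriction of $f$ given by the answers so
far. If $\Var(g)<\epsilon$, or $\tail_d(g)>\eta$, or the depth is $D$, stop and
output $\E g$. Otherwise read a coordinate $i$ with $I_i(g)\ge\theta$. Call the
resulting tree $h$, and run it on a random input.

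By~\eqref{eq:restrict}, $\tail_d(g)$ is a supermartingale along the run. Hence the
run ends with $\tail_d(g)>\eta$ with probability at most $\epsilon$. Next consider
\[
\Phi(g)=\sum_S\min\{|S|,d\}\,\|g_S\|_2^2\in[0,d].
\]
By~\eqref{eq:restrict}, reading coordinate $i$ decreases the expectation of $\Phi$
by
\[
\sum_{S\ni i,\ |S|\le d}\|g_S\|_2^2\ge I_i(g)-\tail_d(g)\ge\theta/2 .
\]
So the expected number of coordinates read is at most $2d/\theta$, and the run
reaches depth $D$ with probability at most $\epsilon$. The error $\|f-h\|_2^2$ is
the expected variance of $g$ at the leaf. Variances are at most $1$, so the error
is at most $3\epsilon$. Replacing $\epsilon$ by $\epsilon/3$ and enlarging the
constant completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:deviation}}

Let $f=\max\{-1,\min\{1,P/t\}\}$, and let
\[
\delta=\|f-P/t\|_2^2=t^{-2}\,\E\bigl[(|P|-t)_+^2\bigr].
\]
If $\delta\ge1/(4t^2)$, the first assertion holds. Otherwise~\eqref{eq:perturb}
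gives $v:=\Var(f)\ge1/(4t^2)$, and so $\log(4d/v)\le2L$. Truncation is
$1$-Lipschitz, so
\[
I_i(f)\le I_i(P)/t^2\le1/(Cd^6t^5L^6).
\]
Let $C_1$ be the constant of Theorem~\ref{thm:main}. If $C>2^{11}C_1$, the
conclusion of that theorem fails for $f$, and hence so does its hypothesis. With
\eqref{eq:tail}, this gives
\[
\E\bigl[(|P|-t)_+^2\bigr]\ge\delta\ge\tail_d(f)>\exp\bigl(-2^{10}C_1d^7t^3L^7\bigr).
\]
On the uniform cube, Bonami's lemma~\cite[Chapter~9]{OD} gives
$\|P\|_4^2\le3^d$. By Cauchy--Schwarz,
$\E[(|P|-t)_+^2]\le3^d\Pr[\,|P|>t\,]^{1/2}$. The second assertion follows after
enlarging $C$. \qed

\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

We first show that a function with a very small tail cannot be correlated with
many disjoint blocks. This holds on any product space.

\begin{lemma}\label{lem:blocks}
Let $g:\Omega\to[-1,1]$, let $0<\omega\le1$, and let
$\ell=\lceil\log_2(4/\sqrt\omega)\rceil$. Suppose that $B_1,\dots,B_m$ are disjoint
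sets of coordinates with $\Var(\E[g\mid x_{B_a}])\ge\omega$ for every $a$. If
$m^2\omega>176\,\ell d^2$, then
\[
\tail_d(g)>\Bigl(\frac{\omega}{44\,\ell}\Bigr)^m .
\]
\end{lemma}

\begin{proof}
For an event $E$ of probability $\alpha\in(0,1)$ and a function $u$, write
\[
\kappa(u,E)=\frac{\Cov(u,\one_E)}{\sqrt{\alpha(1-\alpha)}}
=\sqrt{\alpha(1-\alpha)}\,\bigl(\E[u\mid E]-\E[u\mid E^c]\bigr).
\]
This is the inner product of $u$ with a unit vector. Put
$\kappa_0=\sqrt{\omega/(11\ell)}$.

\emph{Choosing an event in each block.} Fix $a$, and let
$h=\E[g\mid x_{B_a}]-\E g$. Then $|h|\le2$, and the points with
$|h|>\sqrt\omega/2$ contribute at least $3\omega/4$ to $\E h^2$. The range
$(\sqrt\omega/2,\,2]$ is covered by $\ell$ intervals of the form $(s,2s]$. So for
some $s$ and some choice of sign, the event $E=\{s<\pm h\le2s\}$ satisfies
\[
4s^2\Pr[E]\ge\E[h^2\one_E]\ge\frac{3\omega}{8\ell}.
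\]
Since $h$ has mean zero, $\Pr[E]<1$. Moreover,
$|\Cov(g,\one_E)|=|\E[h\one_E]|\ge s\Pr[E]$, so
$\kappa(g,E)^2\ge s^2\Pr[E]\ge\kappa_0^2$. Let $E_a$ be $E$ or its complement,
whichever has $\kappa(g,E_a)\ge\kappa_0$, and let $\alpha_a=\Pr[E_a]$. Since
$|g|\le1$, the second formula for $\kappa$ shows that
$\alpha_a(1-\alpha_a)\ge\kappa_0^2/4$.

\emph{Tilting the blocks together.} Write $\alpha_a=\sin^2\vartheta_a$ with
$\vartheta_a\in(0,\pi/2)$. For real $t$, let $\nu_t$ be the probability measure
whose density with respect to $\mu$ is
\[
\prod_{a=1}^m\Bigl(\frac{\sin^2(\vartheta_a+t)}{\alpha_a}\,\one_{E_a}
+\frac{\cos^2(\vartheta_a+t)}{1-\alpha_a}\,\one_{E_a^c}\Bigr).
\]
Then $\nu_0=\mu$, and the density is at most
$M=(4/\kappa_0^2)^m=(44\ell/\omega)^m$. Let $P=g^{\le d}$ and $Q(t)=\E_{\nu_t}P$.
Each component of $P$ meets at most $d$ blocks, so $Q$ is a trigonometric
polynomial of degree at most $2d$.

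Suppose that $\tail_d(g)\le1/M$. Then for all $t$,
\[
|Q(t)|\le1+\bigl(\E_{\nu_t}(g-P)^2\bigr)^{1/2}\le1+\sqrt{M\,\tail_d(g)}\le2 .
\]
Bernstein's inequality for trigonometric polynomials gives $|Q'(0)|\le4d$. On the
other hand, $\|g-P\|_2\le M^{-1/2}\le\kappa_0/2$, so
\[
Q'(0)=\sum_{a=1}^m\sin(2\vartheta_a)\bigl(\E[P\mid E_a]-\E[P\mid E_a^c]\bigr)
=2\sum_{a=1}^m\kappa(P,E_a)\ge m\kappa_0 .
\]
Thus $m^2\omega/(11\ell)\le16d^2$, contrary to the hypothesis.
\end{proof}

\paragraph{Moving weight to the first level.}
We may assume that $\tail_d(f)\le v/2$. The levels $1,\dots,d$ are covered by at
most $1+\log_2d\le2L$ dyadic ranges. So for some $j\ge0$, the sets with
$2^j\le|S|<2^{j+1}$ carry weight at least $v/(4L)$. Let $J$ contain each coordinate
independently with probability $\rho=2^{-j-1}$, and let $g$ be obtained from $f$ by
fixing the coordinates outside $J$ at random. For each of these sets $S$,
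\[
\Pr[\,|S\cap J|=1\,]=|S|\rho(1-\rho)^{|S|-1}\ge\frac1{2e}.
\]
By~\eqref{eq:restrict}, the first-level weight $w(g)=\sum_{i\in J}\|g_{\{i\}}\|_2^2$
therefore has expectation at least $2w_0$, where $w_0=v/(44L)$. Since $w(g)\le1$,
we have $\Pr[w(g)\ge w_0]\ge w_0$. Also $\E\,\tail_d(g)\le\tail_d(f)$. So we can fix
a restriction $g$ with
\begin{equation}\label{eq:good}
w(g)\ge w_0,\qquad\tail_d(g)\le\tail_d(f)/w_0 .
\end{equation}

\paragraph{Choosing the blocks.}
Let $A$ be a large absolute constant, and put
\[
m=\lceil Ad^2L^2/v\rceil,\qquad\omega=\frac{w_0}{3m}\ge\frac{v^2}{264\,Ad^2L^3}.
\]
The parameter $\ell$ of Lemma~\ref{lem:blocks} is $O(L\log A)$, while
$m^2\omega\ge Ad^2L/132$. Hence we can fix $A$ so that $m^2\omega>176\,\ell d^2$.

Sparsity is used only at this point. Since $|g|\le1$, every coordinate satisfies
$\|g_{\{i\}}\|_2^2\le4p$, and for large $C$ this is at most $\omega$. Go over the
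coordinates of $J$, and close a block as soon as its first-level weight reaches
$\omega$. Each closed block has weight less than $2\omega$, and the remainder has
weight less than $\omega$. As $w(g)\ge3m\omega$, we obtain at least $m$ closed
blocks, and each of them satisfies
\[
\Var\bigl(\E[g\mid x_{B_a}]\bigr)\ge\sum_{i\in B_a}\|g_{\{i\}}\|_2^2\ge\omega .
\]
Lemma~\ref{lem:blocks} and~\eqref{eq:good} now give
\[
\tail_d(f)\ge w_0\Bigl(\frac{\omega}{44\,\ell}\Bigr)^m=\exp\bigl(-O(mL)\bigr)
=\exp\bigl(-O(d^2L^3/v)\bigr). \qquad\qed
\]

\section{Tightness of Theorems~\ref{thm:main}, \ref{thm:boolean}
and~\ref{thm:sparse}}\label{sec:tight}

Both examples are functions of $N=x_1+\dots+x_n$ under $\mu_p$, with $np\le1$.
Their influences are at most $4p$, and so they tend to zero as $n$ grows.

\subsection{Tightness of Theorem~\ref{thm:boolean}}

Let $p=\lambda/n$ with $0<\lambda\le1$ and $n\ge2$, and let
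$f=\prod_i(1-x_i)$ be the indicator of $N=0$. Its variance is
\[
v=(1-p)^n\bigl(1-(1-p)^n\bigr)\ge\lambda/8 .
\]
Each factor has mean $1-p$ and variance $p(1-p)$, so $\|f_S\|_2^2\le p^{|S|}$.
Hence
\[
\tail_d(f)\le\sum_{k>d}\frac{\lambda^k}{k!}\le\frac{2\lambda^{d+1}}{(d+1)!}
\le2\Bigl(\frac{8ev}{d+1}\Bigr)^{d+1}.
\]
So a Boolean function may have a tail of size $(v/d)^{\Omega(d)}$ and arbitrarily
small influences. By Theorem~\ref{thm:boolean}, no Boolean function with such
influences, on any product space, has a smaller tail, apart from the constant in
the exponent.

\subsection{Tightness of Theorems~\ref{thm:main} and~\ref{thm:sparse}}

Let $d\ge2$, $n\ge d^2$ and $p=1/n$. Let $T_d$ be the Chebyshev polynomial of
degree $d$, and put
\[
Q(k)=T_d(1-2k/d^2),\qquad f=Q(N)\,\one_{\{N\le d^2\}} .
\]
Then $|f|\le1$. We have $Q(0)=1$ and $Q(1)=\cos(2d\arcsin(1/d))<0$, so
\[
\Var(f)\ge\Pr[N=0]\,\Pr[N=1]\ge\frac1{4e}.
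\]

\paragraph{The range of $p$.}
For $n=d^2$ we have $f=Q(N)$, which has degree at most $d$. So the conclusion of
Theorem~\ref{thm:sparse} fails at $p=d^{-2}$.

\paragraph{The size of the tail.}
For general $n$, we use $\Pr[N=k]\le1/k!$, and $|Q(k)|\le(4k/d^2)^d$ for $k>d^2$.
By~\eqref{eq:tail},
\[
\tail_d(f)\le\sum_{k>d^2}\frac{(4k/d^2)^{2d}}{k!}\le\frac{2\cdot25^d}{(d^2+1)!}
=\exp\bigl(-(2-o(1))\,d^2\log d\bigr).
\]
The second inequality holds because each term of the sum is at most half of the
previous one. Thus the exponent in Theorem~\ref{thm:sparse} is optimal up to a
factor $O(\log^2d)$. The example also shows that Theorem~\ref{thm:DFKO} does not
hold uniformly in $p$, and that the exponent in Theorem~\ref{thm:main} must be at
least of order $d^2\log d$.

We leave open whether, for constant variance, a tail of
$\exp(-d^2\log^{C}(2d))$ already forces an inverse polynomial influence on every
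product space.

\begin{thebibliography}{99}

\bibitem{AA} S. Aaronson and A. Ambainis, The need for structure in quantum
speedups, \emph{Theory of Computing} 10 (2014), 133--166.

\bibitem{BBCMW} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, Quantum
lower bounds by polynomials, \emph{J. ACM} 48 (2001), 778--797.

\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, Noise sensitivity of Boolean
functions and applications to percolation, \emph{Publ. Math. IH\'ES} 90 (1999),
5--43.

\bibitem{Bh} S. K. Bhattacharya, Aaronson--Ambainis conjecture is true for random
restrictions, arXiv:2402.13952.

\bibitem{BDST} G. Blanc, J. Docter, C. Strassle and L.-Y. Tan, Proof of the
Aaronson--Ambainis conjecture: an exposition, arXiv:2611.11626.

\bibitem{Bou} J. Bourgain, On the distribution of the Fourier spectrum of Boolean
functions, \emph{Israel J. Math.} 131 (2002), 269--276.

\bibitem{DFH} I. Dinur, Y. Filmus and P. Harsha, Sparse juntas on the biased
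hypercube, \emph{TheoretiCS} 3 (2024).

\bibitem{DFKO} I. Dinur, E. Friedgut, G. Kindler and R. O'Donnell, On the Fourier
tails of bounded functions over the discrete cube, \emph{Israel J. Math.} 160
(2007), 389--412.

\bibitem{FKRSS} E. Fischer, G. Kindler, D. Ron, S. Safra and A. Samorodnitsky,
Testing juntas, \emph{J. Comput. System Sci.} 68 (2004), 753--787.

\bibitem{GMNR} U. Girish, K. Mittal, B. Nehoran and R. Raz, Distributional variants
of the Aaronson--Ambainis conjecture, arXiv:2609.35327.

\bibitem{HMP} T. Huffstutler, D. Miloschewsky and S. Podder, A short proof of the
Aaronson--Ambainis conjecture via the completion framework, arXiv:2611.12795.

\bibitem{KK} N. Keller and G. Kindler, Quantitative relation between noise
sensitivity and influences, \emph{Combinatorica} 33 (2013), 45--71.

\bibitem{KKl} N. Keller and O. Klein, A structure theorem for almost low-degree
functions on the slice, \emph{Israel J. Math.} 240 (2020), 179--221.

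\bibitem{KS} G. Kindler and S. Safra, Noise-resistant Boolean functions are juntas,
manuscript, 2002.

\bibitem{Mid} G. Midrij\=anis, Exact quantum query complexity for total Boolean
functions, arXiv:quant-ph/0403168.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge
University Press, 2014.

\bibitem{OSSS} R. O'Donnell, M. Saks, O. Schramm and R. Servedio, Every decision
tree has an influential variable, \emph{Proc. 46th FOCS} (2005), 31--39.

\bibitem{OZ} R. O'Donnell and Y. Zhao, Polynomial bounds for decoupling, with
applications, \emph{Proc. 31st Computational Complexity Conference} (2016).

\bibitem{Tur} D. Turturean, A proof of the Aaronson--Ambainis conjecture,
arXiv:2611.09773.

\end{thebibliography}

\end{document}
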